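\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
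\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dsr}{d_{\mathrm{SR}}}

\begin{document}

\title{Sub-Laplacians on Compact Lie Pairs:\\ Short Proofs by Gaussian Integrals and Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the four main theorems of Bauer, Han, and Yang on the sub-Laplacian attached to a closed connected subgroup $L$ of a compact connected Lie group $G$. The heat kernel representation, the heat trace expansion, and the determinant formula are derived from Weyl's formulas and one Gaussian integral. The vertical asymptotics of the Carnot--Carath\'eodory distance follow from the Fourier series of a small loop in $G/L$ and Brouwer's fixed point theorem. The arguments also remove two hypotheses: the determinant formula does not require $G$ to be simply connected, and the vertical asymptotics hold with a quadratic remainder whether or not the pair is symmetric.
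\end{abstract}

\section{Introduction and main results}

A bracket-generating sum of squares has a smooth heat kernel by H\"ormander's theorem \cite{Hormander}, but this kernel can seldom be computed. On $\SU(2)$ and on the CR spheres it is an integral of the analytically continued Riemannian heat kernel \cite{BB,BW}. Bauer, Han, and Yang \cite{BHY1} extended this representation to compact Lie pairs by means of Hall's inversion theorem \cite{HallInv}. Their paper has four main theorems, which concern the kernel, the distance to nearby vertical points, the heat trace, and the zeta-regularized determinant.

The distance theorem has the longest proof. In \cite{BHY1} its leading coefficient is identified through the heat kernel of the free two-step group, orthogonal orbital integrals, and L\'eandre's logarithmic formula. The formula for the free group is due to Brockett \cite{Brockett}, and Rizzi and Serres \cite[Proposition~15]{RS} derive it by integrating the geodesic equations. The passage to $G$ in \cite{BHY1} uses the Magnus and Baker--Campbell--Hausdorff series and the ball-box theorem. The sequel \cite{BHY2} obtains the sharp remainder for symmetric pairs by computing and cancelling the Magnus terms of degrees three and four. It also treats nonvertical endpoints and noncompact groups, which we do not consider. General rates of convergence to the tangent group are given in \cite{LNT}.

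Our purpose is to prove all four theorems of \cite{BHY1} from textbook material. No result of \cite{BHY1,BHY2} is used in the proofs, and neither is Hall's theorem or any known heat kernel or distance formula.

Let $G\ne\{e\}$ be a compact connected Lie group, realized as a group of unitary matrices, with an $\Ad$-invariant inner product on $\fg$. Let $L$ be a closed connected subgroup, and let $(Y_a)$ and $(X_i)$ be orthonormal bases of $\fl$ and $\fp=\fl^\perp$. We assume throughout that $\fp$ generates $\fg$. This is equivalent to the \emph{two-step} condition $\fg=\fp+[\fp,\fp]$; see Section~\ref{sec:holonomy}. Put
\[
\Delta_\fp=\sum_i\widetilde X_i^{\,2},\qquad
p_t=e^{t\Delta_\fp}\delta_e,\qquad Q=\dim G+\dim L,
\]
where $\widetilde X_i$ is the left-invariant field of $X_i$. Let $q_t^\C$ be the holomorphic continuation to $G_\C$ of the heat kernel of the bi-invariant Laplacian. Haar measures have mass one, and $\vol$ denotes Riemannian volume.

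Choose maximal tori $T_L\subset T_G$. For $S\in\{G,L\}$, we regard real roots and weights as vectors in $\ft_S$, and we extend the inner product complex bilinearly. Let $W_S$ be the Weyl group, $R_S^+$ a positive system, and $\rho_S$ its half-sum. Set
\[
\Pi_S(H)=\prod_{\alpha\in R_S^+}\alpha(H),\qquad
J_S(H)=\prod_{\alpha\in R_S^+}\frac{\sinh(\alpha(H)/2)}{\alpha(H)/2},\qquad
C_S=\frac{\vol(S)}{|W_S|\vol(T_S)}.
\]
We extend $J_S$ to an $\Ad(S)$-invariant function on $\fs$; it is written $(j_S^{\mathrm{nc}})^{1/2}$ in \cite{BHY1}. Finally, let $\Lambda_G=\ker(\exp|_{\ft_G})$ and $\varepsilon_G(\gamma)=e^{i\langle\rho_G,\gamma\rangle}$ for $\gamma\in\Lambda_G$.

The first result is the representation of the kernel \cite[Theorem~1.1]{BHY1}.

\begin{theorem}\label{thm:kernel}
For $g\in G$ and $t>0$,
\begin{align}
p_t(g)&=\frac{e^{-t|\rho_L|^2}}{(4\pi t)^{\dim L/2}}
\int_\fl q_t^\C(ge^{iY})J_L(Y)e^{-|Y|^2/4t}\dd Y\label{eq:inversion}\\
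&=\frac{C_Le^{-t|\rho_L|^2}}{(4\pi t)^{\dim L/2}}
\int_{\ft_L}\int_L q_t^\C(gke^{iH}k^{-1})\dd k\;
\Pi_L(H)^2J_L(H)e^{-|H|^2/4t}\dd H,\label{eq:cartan}
\end{align}
with absolutely convergent integrals. For $Z\in\ft_{G,\C}$,
\begin{equation}\label{eq:lattice}
q_t^\C(e^Z)\prod_{\alpha\in R_G^+}2\sin\frac{\alpha(Z)}2
=\frac{\vol(G)e^{t|\rho_G|^2}}{(4\pi t)^{\dim G/2}}
\sum_{\gamma\in\Lambda_G}\varepsilon_G(\gamma)\Pi_G(Z+\gamma)
e^{-\langle Z+\gamma,Z+\gamma\rangle/4t}.
\end{equation}
In particular, the series divided by the sine product is entire and $W_G\ltimes\Lambda_G$-invariant.
\end{theorem}

Both \eqref{eq:inversion} and \eqref{eq:lattice} come from the Gaussian integral \eqref{eq:gauss}, applied once on $\ft_L$ and once on $\ft_G$. Each technique has a history. Huebschmann \cite{Huebschmann} evaluates similar integrals by a character formula to recover other theorems of Hall. Poisson summation for the heat kernel goes back to Eskin \cite{Eskin} and Urakawa \cite{Urakawa}; see also \cite[Section~5.3]{Lu} for groups that are not simply connected.

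The second result concerns the distance $\dsr$, the infimum of the lengths of curves $g$ with $g^{-1}\dot g\in\fp$. Put $\kappa=\lfloor\dim\fp/2\rfloor$. Every $\Omega\in\bigwedge^2\fp$ has a normal form $\sum_{j\le\kappa}\sigma_j(\Omega)u_j\wedge v_j$, with $u_1,v_1,u_2,\ldots$ orthonormal and $\sigma_1\ge\dots\ge\sigma_\kappa\ge0$. Define
\[
B(X\wedge Y)=\pr_\fl[X,Y],\qquad
\fF(Z)=\min_{B\Omega=Z}4\pi\sum_{j=1}^\kappa j\,\sigma_j(\Omega)\quad(Z\in\fl).
\]

\begin{theorem}\label{thm:distance}
The minimum is attained, and $\fF$ is positively homogeneous, Lipschitz, and comparable to the norm. There are $C,\delta>0$ such that
\[
\bigl|\dsr(e,e^Z)^2-\fF(Z)\bigr|\le C|Z|^2\qquad(Z\in\fl,\ |Z|\le\delta).
\]
Consequently $\dsr(e,e^{\varepsilon Z})^2=\varepsilon\fF(Z)+O_R(\varepsilon^2)$ as $\varepsilon\downarrow0$, uniformly for $\fF(Z)\le R$.
\end{theorem}

For symmetric pairs, where $[\fp,\fp]=\fl$, this contains \cite[Theorem~1.2]{BHY1}, which has upper error $\varepsilon^{3/2}$ and lower error $\varepsilon^2$. It also recovers the two-sided error $\varepsilon^2$ of \cite{BHY2}. For other pairs it improves the error $\varepsilon^{3/2}$ that \cite[Theorem~1.1]{BHY2} gives at vertical points.

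Following Montgomery \cite{Montgomery}, we view a horizontal curve ending in $L$ as the lift of a loop in $G/L$. If the loop is taken as the unknown, no horizontal endpoint error arises. The vertical error is removed exactly by adding Fourier modes that the optimal loop does not use. Steering by sinusoids and fixed point arguments are familiar in control theory; see \cite{MS} for the former. That a vertical correction has linear energy cost on two-step nilpotent groups is a result of \cite{LNNR}, which is used in \cite{BHY2}.

The third result is the heat trace expansion \cite[Theorem~1.3]{BHY1}. Let $\pm\omega_j$ be the distinct nonzero weights of $T_L$ on $\fp_\C$, with multiplicities $m_j$. Set
\begin{gather*}
\cD(H)=\frac{J_L(H)}{J_G(H)}
=\prod_j\Bigl(\frac{\omega_j(H)/2}{\sinh(\omega_j(H)/2)}\Bigr)^{m_j}\qquad(H\in\ft_L),\\
C_{G,L}=\frac{\vol(G)C_L}{(4\pi)^{Q/2}}\int_{\ft_L}\Pi_L^2\,\cD\dd H,\qquad
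\beta=\beta_{G,L}=|\rho_G|^2-|\rho_L|^2.
\end{gather*}
Let $\zeta_\fp(s)$ be the sum of $\Lambda^{-s}$ over the positive eigenvalues $\Lambda$ of $-\Delta_\fp$, with multiplicity.

\begin{theorem}\label{thm:trace}
For some $c>0$,
\[
\Tr e^{t\Delta_\fp}=p_t(e)=C_{G,L}t^{-Q/2}e^{\beta t}+O(t^{-Q/2}e^{-c/t})\qquad(t\downarrow0).
\]
The constant $C_{G,L}$ is given by the convergent positive Dirichlet series \eqref{eq:dirichlet}, and
\begin{equation}\label{eq:beta}
\beta=\frac{\Scal_G-\Scal_L}6
=\frac1{12}\sum_{a,i}|[Y_a,X_i]|^2+\frac1{24}\sum_{i,j}|[X_i,X_j]|^2.
\end{equation}
The heat coefficients are thus $h_k=C_{G,L}\beta^k/k!$, $k\in\mathbb N_0$. The function $\zeta_\fp$ is meromorphic on $\C$, with at most simple poles at the points $Q/2-k$ and residues $h_k/\Gamma(Q/2-k)$. For $j\in\mathbb N_0$,
\[
\zeta_\fp(-j)=(-1)^jj!\,h_{Q/2+j}-\delta_{j0},
\]
where $h_{Q/2+j}$ is read as zero if $Q$ is odd.
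\end{theorem}

The point that needs care is the division of \eqref{eq:lattice} by $\Pi_G$ near the root hyperplanes. As in \cite{HallPhase,BHY1}, we group the lattice into Weyl orbits. In place of the iterated division estimates of \cite{BHY1}, we apply the maximum principle on one disc. This device comes from the proof of the Malgrange--Ehrenpreis theorem \cite[Chapter~8]{Rudin}.

The last result evaluates $\log\det\nolimits'_\zeta(-\Delta_\fp)=-\zeta_\fp'(0)$. With Euler's constant $\gamma_{\mathrm E}$, put
\[
\mathscr A_{a,\tau}(\beta)=\sum_{k\in\mathbb N_0\setminus\{a\}}\frac{\beta^k\tau^{k-a}}{k!\,(k-a)}
+\frac{\beta^a}{a!}(\gamma_{\mathrm E}+\log\tau),
\]
where the last term is omitted if $a\notin\mathbb N_0$.

\begin{theorem}\label{thm:det}
For every $0<\tau\le1$,
\[
\log\det\nolimits'_\zeta(-\Delta_\fp)=\gamma_{\mathrm E}+\log\tau
-C_{G,L}\mathscr A_{Q/2,\tau}(\beta)
-\mathcal R_{\mathrm{lat}}(\tau)-\mathcal R_{\mathrm{spec}}(\tau),
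\]
where the last two terms are the absolutely convergent series \eqref{eq:Rlat} and \eqref{eq:Rspec}. Omitting the lattice orbits of length greater than $R$, or the eigenvalues greater than $R$, causes an error of at most
\[
Ce^{-R^2/8\tau}\qquad\text{or}\qquad C\tau^{-Q/2}e^{-\tau R/2},
\]
respectively, with $C$ independent of $\tau$ and $R\ge0$.
\end{theorem}

This is \cite[Theorem~1.4]{BHY1} without the assumption that $G$ is simply connected, and with smaller prefactors in the truncation bounds. Once the heat trace is known, the Ewald splitting and the cone expansion of $C_{G,L}$ are routine, and in these two steps we follow \cite{BHY1}.

Section~\ref{sec:kernel} proves Theorem~\ref{thm:kernel}. Sections~\ref{sec:holonomy} and~\ref{sec:vertical} prove Theorem~\ref{thm:distance} and make no use of heat kernels. Section~\ref{sec:zeta} proves Theorems~\ref{thm:trace} and~\ref{thm:det}, and Section~\ref{sec:example} checks the normalizations on $\SU(2)$. The letters $c,C$ and all implied constants depend only on the pair, its metric, and its matrix realization.

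\section{Preliminaries and Gaussian representations of the heat kernel}\label{sec:kernel}

Let $S\in\{G,L\}$ have rank $r$ and $n$ positive roots, so that $\dim S=r+2n$. We drop the subscript $S$ when it is clear. Let $\pi_\lambda$ be the irreducible unitary representation of highest weight $\lambda$, with character $\chi_\lambda$ and dimension $d_\lambda$. The Casimir operator acts in it by $-c_S(\lambda)$, where $c_S(\lambda)=|\lambda+\rho|^2-|\rho|^2$. We use Weyl's integration, character, and dimension formulas \cite[Chapters~3 and~4]{DK}:
\begin{gather}
\int_\fs f(Y)\dd Y=C_S\int_\ft\int_Sf(\Ad(k)H)\dd k\;\Pi(H)^2\dd H,\label{eq:weylint}\\
\Pi(H)J(H)\chi_\lambda(e^{-iH})=\sum_{w\in W}\det(w)e^{\langle w(\lambda+\rho),H\rangle},
\qquad d_\lambda=\frac{\Pi(\lambda+\rho)}{\Pi(\rho)}.\label{eq:weylchar}
\end{gather}

A $W$-anti-invariant polynomial or entire function vanishes on every root hyperplane and is therefore divisible by $\Pi$. The Laplacian of $\Pi$ is anti-invariant and has smaller degree, so $\Pi$ is harmonic. Completing the square and using the mean value property gives
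\begin{equation}\label{eq:gauss}
\int_\ft\Pi(X)e^{\langle\xi,X\rangle-|X|^2/4t}\dd X
=(4\pi t)^{r/2}(2t)^n\,\Pi(\xi)e^{t\langle\xi,\xi\rangle}
\end{equation}
for $\xi\in\ft$, and hence for $\xi\in\ft_\C$ by analytic continuation. Define an even positive measure on $\fs$ by
\[
\mathrm d\eta_t^S(Y)=(4\pi t)^{-\dim S/2}e^{-t|\rho|^2}J(Y)e^{-|Y|^2/4t}\dd Y.
\]

\begin{lemma}\label{lem:gauss}
For every $\lambda$ and $t>0$,
\begin{equation}\label{eq:backward}
\int_\fs\pi_\lambda(e^{iY})\dd\eta_t^S(Y)=e^{tc_S(\lambda)}I.
\end{equation}
Moreover, for an orthonormal basis $(E_u)$ of $\fs$,
\begin{equation}\label{eq:constants}
\frac{\vol(S)}{\vol(T_S)}=\frac{(2\pi)^n}{\Pi(\rho)},\qquad
|\rho|^2=\frac1{24}\sum_{u,v}|[E_u,E_v]|^2.
\end{equation}
\end{lemma}

\begin{proof}
The integral commutes with $\pi_\lambda(S)$, so it is scalar. Replace $Y$ by $-Y$ and apply \eqref{eq:weylint}, \eqref{eq:weylchar}, and \eqref{eq:gauss} in turn. The trace of the integral is
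\[
C_S|W|(2\pi)^{-n}\Pi(\lambda+\rho)e^{tc_S(\lambda)}=A\,d_\lambda e^{tc_S(\lambda)},
\qquad A:=\frac{\vol(S)\,\Pi(\rho)}{\vol(T_S)(2\pi)^n}.
\]
Now take $\lambda=0$. Since $J(Y)=1+\frac1{48}\|\ad Y\|_{\mathrm{HS}}^2+O(|Y|^4e^{C|Y|})$ and the Gaussian has covariance $2tI$,
\[
Ae^{t|\rho|^2}=\int_\fs J(Y)\frac{e^{-|Y|^2/4t}}{(4\pi t)^{\dim S/2}}\dd Y
=1+\frac t{24}\sum_{u,v}|[E_u,E_v]|^2+O(t^2)\qquad(t\downarrow0).
\]
The constant terms give $A=1$, and the linear terms give $|\rho|^2$.
\end{proof}

The by-products \eqref{eq:constants} are Harish-Chandra's volume formula and the Freudenthal--de~Vries formula.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Since $p_t$ is smooth, it is the sum of its Peter--Weyl series:
\begin{equation}\label{eq:PW}
p_t(g)=\sum_{\lambda\in\widehat G}d_\lambda\Tr\bigl(\pi_\lambda(g)e^{t\pi_\lambda(\Delta_\fp)}\bigr).
\end{equation}
Likewise $q_t^\C=\sum_\lambda d_\lambda e^{-tc_G(\lambda)}\chi_\lambda$, with locally uniform convergence on $G_\C$ because $\|\pi_\lambda(ge^{iY})\|\le e^{|\lambda||Y|}$. On each irreducible $L$-submodule of type $\nu$, the operator $-\pi_\lambda(\Delta_\fp)$ is the scalar $\Lambda_{\lambda,\nu}=c_G(\lambda)-c_L(\nu)$. Thus \eqref{eq:backward} for $L$ gives
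\[
\Tr\bigl(\pi_\lambda(g)e^{t\pi_\lambda(\Delta_\fp)}\bigr)
=e^{-tc_G(\lambda)}\int_\fl\chi_\lambda(ge^{iY})\dd\eta_t^L(Y).
\]
Multiply by $d_\lambda$ and sum. As $\pi_\lambda(e^{iY})$ is positive definite, $|\chi_\lambda(ge^{iY})|\le\chi_\lambda(e^{iY})$. The corresponding sum of integrals of absolute values is therefore at most $p_t(e)$. Fubini's theorem proves \eqref{eq:inversion} with absolute convergence, and \eqref{eq:weylint} gives \eqref{eq:cartan}.

For \eqref{eq:lattice}, take $S=G$. The weight lattice $P=\{\mu:\langle\mu,\Lambda_G\rangle\subset2\pi\Z\}$ has covolume $(2\pi)^r/\vol(T_G)$. It contains $2\rho$ and every $w\rho-\rho$, so $\varepsilon_G$ is a $W$-invariant sign and $\rho+P$ is $W$-stable. The strictly dominant points of $\rho+P$ are the vectors $\lambda+\rho$. Hence $w(\lambda+\rho)$ runs exactly once through the points of $\rho+P$ at which $\Pi\ne0$. For $H\in\ft_\C$ we obtain
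\begin{align}
\Pi(H)J(H)q_t^\C(e^{-iH})
&=\frac{e^{t|\rho|^2}}{\Pi(\rho)}\sum_{\mu\in\rho+P}\Pi(\mu)e^{\langle\mu,H\rangle-t|\mu|^2}\notag\\
&=\frac{\vol(G)e^{t|\rho|^2}}{(4\pi t)^{\dim G/2}}
\sum_{\gamma\in\Lambda_G}\varepsilon_G(\gamma)\Pi(H-i\gamma)
e^{\langle H-i\gamma,H-i\gamma\rangle/4t}.\label{eq:poisson}
\end{align}
The first line is \eqref{eq:weylchar}, and the second is Poisson summation. Indeed, by \eqref{eq:gauss} with $1/(4t)$ in place of $t$, the Fourier transform of the summand at $\gamma$ is
\[
(\pi/t)^{r/2}(2t)^{-n}\Pi(H-i\gamma)e^{\langle H-i\gamma,H-i\gamma\rangle/4t}.
\]
The shift by $\rho$ contributes $\varepsilon_G(\gamma)$, and \eqref{eq:constants} gives the prefactor. Putting $H=iZ$ and replacing $\gamma$ by $-\gamma$ proves \eqref{eq:lattice}.
\end{proof}

\section{Two-step pairs and the holonomy of small loops}\label{sec:holonomy}

If $Y\in\fl$ commutes with the generating space $\fp$, then $Y$ is central. It is then orthogonal to $\fp+[\fg,\fg]=\fg$ and vanishes. Thus
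\begin{equation}\label{eq:faithful}
Y\longmapsto\ad Y|_\fp\quad\text{is injective on }\fl.
\end{equation}
Since $\langle Y,[X,X']\rangle=\langle[Y,X],X'\rangle$, this says that $B$ is onto, which is the two-step condition.

By a \emph{loop} we mean a path $x\in H^1([0,1];\fp)$ with $x(0)=x(1)=0$. Its energy, area, and cubic term are
\[
\cE(x)=\int_0^1|\dot x|^2\dd s,\qquad
\cA(x)=\frac12\int_0^1\pr_\fl[x,\dot x]\dd s,\qquad
\cT(x)=\int_0^1\pr_\fl[x,[x,\dot x]]\dd s.
\]
For a symmetric pair $\cT=0$, because $[\fp,\fl]\subset\fp$.

\begin{lemma}\label{lem:holonomy}
For every loop $x$ there is a unique horizontal curve $g_x=e^xk$ with $k\colon[0,1]\to L$ and $k(0)=e$. For small $\cE(x)$, the holonomy $h(x)=\log g_x(1)\in\fl$ is continuous in $x$, and
\[
\int_0^1|g_x^{-1}\dot g_x|^2\dd s=\cE(x)+O(\cE(x)^2),\qquad
h(x)=\cA(x)-\tfrac16\cT(x)+O(\cE(x)^2).
\]
\end{lemma}

\begin{proof}
For $g=e^xk$ we have $g^{-1}\dot g=\Ad(k^{-1})(\xi+\dot kk^{-1})$, where
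\[
\xi=\frac{1-e^{-\ad x}}{\ad x}\,\dot x
=\dot x-\tfrac12[x,\dot x]+\tfrac16[x,[x,\dot x]]+O(|x|^3|\dot x|).
\]
So $g$ is horizontal exactly when $\dot k=-(\pr_\fl\xi)k$. This linear equation has a unique solution, which depends continuously on $\xi\in L^1$ and hence on $x$.

Both $\sup|x|$ and $\int|\dot x|$ are at most $\cE(x)^{1/2}$. Since $\dot x\perp[x,\dot x]$, the squared speed is $|\pr_\fp\xi|^2=|\dot x|^2(1+O(|x|^2))$, which proves the first estimate. Since $\|\pr_\fl\xi\|_{L^1}=O(\cE(x))$, Picard iteration gives $k(1)=I-\int_0^1\pr_\fl\xi\dd s+O(\cE(x)^2)$. Taking the logarithm proves the second.
\end{proof}

\section{Vertical asymptotics by Fourier series}\label{sec:vertical}

Identify $a\wedge b$ with the operator $ba^{\mathsf T}-ab^{\mathsf T}$ on $\fp$. The singular values $s_1\ge s_2\ge\cdots$ of $\Omega$, padded with zeros, are then $\sigma_1,\sigma_1,\sigma_2,\sigma_2,\ldots$. We use Weyl's inequality \cite[Theorem~3.3.16]{HJ},
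\begin{equation}\label{eq:singular}
s_{i+j}(M+M')\le s_i(M)+s_{j+1}(M')\qquad(i\ge1,\ j\ge0).
\end{equation}
The case $j=0$ shows that $\Psi(\Omega)=4\pi\sum_jj\sigma_j(\Omega)$ is Lipschitz. It is also positively homogeneous and at least $4\pi|\Omega|$. Hence the minimum defining $\fF$ is attained, $\fF$ is homogeneous, and $\fF(Z)\ge c|Z|$. If $B'$ is a linear right inverse of $B$, then translation by $B'(Z'-Z)$ maps $B^{-1}(Z)$ onto $B^{-1}(Z')$, so $\fF$ is Lipschitz. This proves the first sentence of Theorem~\ref{thm:distance}.

Every loop has a Fourier expansion
\[
x(s)=\sum_{j\ge1}\frac{(\cos2\pi js-1)\,a_j+(\sin2\pi js)\,b_j}{\sqrt{\pi j}},\qquad a_j,b_j\in\fp,
\]
and Parseval's identity gives
\begin{equation}\label{eq:parseval}
\cE(x)=2\pi\sum_jj\bigl(|a_j|^2+|b_j|^2\bigr),\qquad
\cA(x)=B\Bigl(\sum_ja_j\wedge b_j\Bigr).
\end{equation}
The next lemma is Brockett's formula. Its proof adapts the summation of tails that \cite[Theorem~6.2]{BHY1} uses for one family of examples.

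\begin{lemma}\label{lem:isoperimetric}
Every loop satisfies $\fF(\cA(x))\le\cE(x)$. For each $Z\in\fl$ there is a loop $x_Z$ with frequencies at most $\kappa$, area $Z$, and energy $\fF(Z)$.
\end{lemma}

\begin{proof}
Let $\Omega=\sum_ja_j\wedge b_j$. The sum of the first $l$ terms has rank at most $2l$. By \eqref{eq:singular} and the triangle inequality for the trace norm,
\[
2\sum_{j>l}\sigma_j(\Omega)\le\Bigl\|\sum_{j>l}a_j\wedge b_j\Bigr\|_{\mathrm{tr}}
\le\sum_{j>l}2|a_j||b_j|\le\sum_{j>l}\bigl(|a_j|^2+|b_j|^2\bigr).
\]
Summing over $l\ge0$ gives $\Psi(\Omega)\le\cE(x)$. For the second claim, write a minimizer of $\Psi$ on $B^{-1}(Z)$ in normal form and take $a_j=\sqrt{\sigma_j}\,u_j$ and $b_j=\sqrt{\sigma_j}\,v_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance} for symmetric pairs]
Let $Z\ne0$ be small. Fix, independently of $Z$, a basis of $\fl$ of the form $B(e_i\wedge f_i)$. For $V=\sum_i\theta_iB(e_i\wedge f_i)$, let $y_V$ be the loop whose only coefficients are
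\[
a_{\kappa+i}=|\theta_i|^{1/2}e_i,\qquad b_{\kappa+i}=\operatorname{sgn}(\theta_i)|\theta_i|^{1/2}f_i.
\]
It depends continuously on $V$ and has no frequency in common with $x_Z$. By \eqref{eq:parseval},
\[
\cA(x_Z+y_V)=Z+V,\qquad \cE(x_Z+y_V)\le\fF(Z)+C|V|.
\]
On the ball $|V|\le|Z|$ this energy is $O(|Z|)$. By Lemma~\ref{lem:holonomy} with $\cT=0$, the map
\[
V\longmapsto Z+V-h(x_Z+y_V)
\]
is continuous there and bounded by $C|Z|^2\le|Z|$. Brouwer's theorem provides a fixed point $V$, for which $h(x_Z+y_V)=Z$ and $|V|\le C|Z|^2$. The curve $g_{x_Z+y_V}$ thus ends at $e^Z$, and its energy gives
\[
\dsr(e,e^Z)^2\le\fF(Z)+O(|Z|^2).
\]

Conversely, take a constant-speed horizontal curve from $e$ to $e^Z$ with energy at most $\dsr(e,e^Z)^2+|Z|^2=O(|Z|)$. It stays in a small neighborhood of $e$, where $(X,k)\mapsto e^Xk$, $\fp\times L\to G$, has a smooth local inverse. It is therefore $g_x$ for a loop $x$ with $\cE(x)=O(|Z|)$ and $h(x)=Z$. The two lemmas and the Lipschitz property of $\fF$ give
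\begin{equation}\label{eq:lower}
\fF(Z)\le\fF(\cA(x))+O(|Z|^2)\le\cE(x)+O(|Z|^2)\le\dsr(e,e^Z)^2+O(|Z|^2).
\end{equation}
The last assertion of the theorem follows because $\fF(Z)\le R$ implies $|Z|\le R/c$.
\end{proof}

This completes the proof of \cite[Theorem~1.2]{BHY1}. For other pairs it remains to absorb $\cT$. We do so by a perturbation orthogonal to the velocity, a variant of the one in the proof of \cite[Theorem~3.2]{BHY2}.

\begin{proof}[Proof of Theorem~\ref{thm:distance} in general]
Given a small loop $x$, put $\bar x=\int_0^1x$ and $M=\int_0^1[x,\dot x]$. Define a loop $z$, continuous in $x$, by
\[
\dot z=\pr_\fp\bigl([x+2\bar x,\dot x]-M\bigr).
\]
Then $\cE(z)=O(\cE(x)^2)$ and $\int\langle\dot x,\dot z\rangle=0$. The Jacobi identity and an integration by parts give $[\bar x,M]=2\int[x,[\bar x,\dot x]]$. Since $\pr_\fl[x,\pr_\fp U]=\pr_\fl[x,U]$ for $U\in\fg$, it follows that $\int\pr_\fl[x,\dot z]=\cT(x)$. Modulo $O(\cE(x)^2)$, the loops $x^\pm=x\pm z/6$ therefore satisfy
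\[
\cE(x^\pm)\equiv\cE(x),\qquad \cA(x^\pm)\equiv\cA(x)\pm\tfrac16\cT(x),\qquad \cT(x^\pm)\equiv\cT(x).
\]
By Lemma~\ref{lem:holonomy}, $h(x^+)\equiv\cA(x)$ and $\cA(x^-)\equiv h(x)$. The preceding proof now applies with $(x_Z+y_V)^+$ as the lifted loop in the upper bound, and with $x^-$ in place of $x$ in \eqref{eq:lower}.
\end{proof}

\section{The heat trace, the zeta function, and the determinant}\label{sec:zeta}

Let $\cO$ range over the $W_G$-orbits in $\Lambda_G\setminus\{0\}$. Write $\ell_\cO$ for the common length of the vectors in $\cO$, and $\ell_*>0$ for the least such length. Put $n=|R_G^+|$ and
\[
\psi_{\cO,t}(H)=\frac1{\Pi_G(H)}\sum_{\gamma\in\cO}\varepsilon_G(\gamma)\Pi_G(H-i\gamma)e^{-i\langle\gamma,H\rangle/2t},
\qquad
a_\cO(t)=C_L\int_{\ft_L}\psi_{\cO,t}\,\Pi_L^2\,\cD\dd H.
\]
The sum is anti-invariant, so $\psi_{\cO,t}$ is entire.

\begin{proposition}\label{prop:exact}
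For every $t>0$, the numbers $a_\cO(t)$ are real, $|a_\cO(t)|\le C(1+\ell_\cO^2/t)^n$, and
\begin{equation}\label{eq:exact}
p_t(e)=t^{-Q/2}e^{\beta t}\Bigl(C_{G,L}+\frac{\vol(G)}{(4\pi)^{Q/2}}\sum_\cO e^{-\ell_\cO^2/4t}a_\cO(t)\Bigr).
\end{equation}
For $0<t\le1$ and $R\ge0$,
\begin{equation}\label{eq:tail}
\sum_{\ell_\cO>R}e^{-\ell_\cO^2/4t}|a_\cO(t)|\le Ce^{-R^2/8t}e^{-c/t}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $H\in\ft_G$ and write $\psi=\psi_{\cO,t}$, $\ell=\ell_\cO$, and $H_z=H+z(t/\ell)\rho_G$ for $z\in\C$. Then
\[
\Pi_G(H_z)=(t/\ell)^n\,\Pi_G(\rho_G)\prod_{j=1}^n(z-z_j)
\]
with real $z_j$. On the unit circle $|z-z_j|=|1-z_jz|$, and the exponentials in $\psi(H_z)$ have modulus at most $e^{|\rho_G|/2}$. The maximum principle for $\psi(H_z)\prod_j(1-z_jz)$ gives
\begin{equation}\label{eq:division}
\begin{aligned}
|\psi(H)|&\le C(\ell/t)^n\max_{|z|=1}|(\Pi_G\psi)(H_z)|
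\le C(\ell/t)^n\bigl(|H|+\ell+t/\ell\bigr)^n\\
&\le C(1+|H|)^n(1+\ell^2/t)^n,
\end{aligned}
\end{equation}
where the last step uses $\ell\ge\ell_*$. By \eqref{eq:faithful} the weights $\omega_j$ span $\ft_L$, so $\cD(H)\le Ce^{-c|H|}$ on $\ft_L$. This proves the bound on $a_\cO$. It is real because $\psi(-H)=\overline{\psi(H)}$ and $\Pi_L^2\cD$ is even.

Dividing \eqref{eq:poisson} by $\Pi_G(H)e^{|H|^2/4t}$ yields
\[
J_G(H)e^{-|H|^2/4t}q_t^\C(e^{-iH})
=\frac{\vol(G)e^{t|\rho_G|^2}}{(4\pi t)^{\dim G/2}}
\Bigl(1+\sum_\cO e^{-\ell_\cO^2/4t}\psi_{\cO,t}(H)\Bigr)
\]
for regular $H\in\ft_G$. By \eqref{eq:division} the series converges locally uniformly, so the identity holds on all of $\ft_G$. Insert it into \eqref{eq:cartan} with $g=e$ and $H$ replaced by $-H$. Termwise integration, justified again by \eqref{eq:division}, gives \eqref{eq:exact}.

Finally, for $t\le1$ and $\ell>R$,
\[
(1+\ell^2/t)^ne^{-\ell^2/4t}\le Ce^{-\ell^2/5t}\le Ce^{-R^2/8t}\,e^{-\ell_*^2/20t}\,e^{-\ell^2/40}.
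\]
The last factor is summable over the lattice, which proves \eqref{eq:tail}.
\end{proof}

A function annihilated by $\Delta_\fp$ is annihilated by $\fp$ and hence is constant. If $m_{\lambda,\nu}$ is the multiplicity of $\nu$ in $\pi_\lambda|_L$, then \eqref{eq:PW} gives
\begin{equation}\label{eq:spectral}
p_t(e)=\Tr e^{t\Delta_\fp}=1+\sum_{\Lambda_{\lambda,\nu}>0}d_\lambda m_{\lambda,\nu}d_\nu e^{-t\Lambda_{\lambda,\nu}}.
\end{equation}
In particular, $p_t(e)-1$ decays exponentially as $t\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The expansion is \eqref{eq:exact} together with \eqref{eq:tail} for $R=0$. A bi-invariant metric has scalar curvature $\frac14\sum_{u,v}|[E_u,E_v]|^2$, so \eqref{eq:beta} is the difference of the second identities in \eqref{eq:constants} for $G$ and $L$.

Because the $\omega_j$ span $\ft_L$, their kernels and those of the roots of $L$ cut $\ft_L$ into pointed rational cones. Take any subdivision of these into simplicial cones $\varsigma$, with generators $v_{\varsigma,i}$ in the cocharacter lattice, and let $\mathrm v_\varsigma$ be the volume spanned by the generators. On $\varsigma$, write $H=\sum_iy_iv_{\varsigma,i}$. Each $|\alpha(H)|$ and $|\omega_j(H)|$ is linear in $y$ with nonnegative coefficients. Hence $\Pi_L^2\prod_j|\omega_j|^{m_j}=\sum_\mu p_{\varsigma,\mu}y^\mu$, a finite sum over multi-indices with $p_{\varsigma,\mu}\ge0$. Insert
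\[
\bigl(2\sinh(u/2)\bigr)^{-m}=\sum_{k\ge0}\binom{k+m-1}{m-1}e^{-(k+m/2)u}\qquad(u>0)
\]
for each weight and integrate over $y_i>0$. Tonelli's theorem gives
\begin{equation}\label{eq:dirichlet}
C_{G,L}=\frac{\vol(G)C_L}{(4\pi)^{Q/2}}\sum_{\varsigma,\mu}\mathrm v_\varsigma\,p_{\varsigma,\mu}\,\mu!
\sum_{k_1,k_2,\ldots\ge0}
\frac{\prod_j\binom{k_j+m_j-1}{m_j-1}}
{\prod_i\bigl(\sum_j(k_j+m_j/2)|\omega_j(v_{\varsigma,i})|\bigr)^{\mu_i+1}}.
\end{equation}
The terms are nonnegative, and the series converges because $C_{G,L}$ is finite.

For $\Re s>Q/2$ we have $\Gamma(s)\zeta_\fp(s)=\int_0^\infty t^{s-1}(p_t(e)-1)\dd t$. Splitting at $\tau\in(0,1]$ gives
\begin{equation}\label{eq:mellin}
\Gamma(s)\zeta_\fp(s)=\sum_{k\ge0}\frac{h_k\tau^{s+k-Q/2}}{s+k-Q/2}-\frac{\tau^s}s+I_0(s)+I_\infty(s),
\end{equation}
where
\[
I_0(s)=\int_0^\tau t^{s-1}\bigl(p_t(e)-C_{G,L}t^{-Q/2}e^{\beta t}\bigr)\dd t,\qquad
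I_\infty(s)=\int_\tau^\infty t^{s-1}\bigl(p_t(e)-1\bigr)\dd t.
\]
Both integrals are entire, by the exponential decay at $0$ and at $\infty$. The continuation, residues, and special values can now be read from \eqref{eq:mellin}, since $1/\Gamma$ is entire and has a simple zero at $-j$ with derivative $(-1)^jj!$.
\end{proof}

With $E_1(u)=\int_u^\infty e^{-v}\dd v/v$, the two series in the determinant formula are
\begin{align}
\mathcal R_{\mathrm{lat}}(\tau)&=\frac{\vol(G)}{(4\pi)^{Q/2}}\sum_\cO\int_0^\tau t^{-Q/2-1}e^{\beta t-\ell_\cO^2/4t}a_\cO(t)\dd t,\label{eq:Rlat}\\
\mathcal R_{\mathrm{spec}}(\tau)&=\sum_{\Lambda_{\lambda,\nu}>0}d_\lambda m_{\lambda,\nu}d_\nu E_1(\tau\Lambda_{\lambda,\nu}).\label{eq:Rspec}
\end{align}
If $G$ is simply connected, then $\Lambda_G$ is $2\pi$ times the coroot lattice and $\varepsilon_G=1$. These are then the series of \cite{BHY1}, where the terms for $\cO$ and $-\cO$ are written together.

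\begin{proof}[Proof of Theorem~\ref{thm:det}]
Divide \eqref{eq:mellin} by $\Gamma(s)$ and differentiate at $0$. Since $1/\Gamma(s)=s+\gamma_{\mathrm E}s^2+O(s^3)$, each term that is regular at $0$ contributes its value there, and $\tau^s/s$ contributes $\gamma_{\mathrm E}+\log\tau$. Thus
\[
\zeta_\fp'(0)=C_{G,L}\mathscr A_{Q/2,\tau}(\beta)-\gamma_{\mathrm E}-\log\tau+I_0(0)+I_\infty(0).
\]
By \eqref{eq:tail}, the terms of \eqref{eq:Rlat} with $\ell_\cO>R$, taken with absolute values under the integral, sum to at most
\[
Ce^{-R^2/8\tau}\int_0^1t^{-Q/2-1}e^{-c/t}\dd t\le Ce^{-R^2/8\tau}.
\]
By Theorem~\ref{thm:trace} and the decay at infinity, $p_t(e)-1\le Ct^{-Q/2}$ for all $t>0$. Since $E_1(\tau\Lambda)=\int_\tau^\infty e^{-t\Lambda}\dd t/t$, the terms of \eqref{eq:Rspec} with $\Lambda_{\lambda,\nu}>R$ sum to at most
\[
e^{-\tau R/2}\int_\tau^\infty\bigl(p_{t/2}(e)-1\bigr)\frac{\mathrm dt}t\le C\tau^{-Q/2}e^{-\tau R/2}.
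\]
These are the truncation bounds. For $R=0$ they give absolute convergence and allow termwise integration of \eqref{eq:exact} and \eqref{eq:spectral}. Hence $I_0(0)=\mathcal R_{\mathrm{lat}}(\tau)$ and $I_\infty(0)=\mathcal R_{\mathrm{spec}}(\tau)$.
\end{proof}

\section{Example: the rank-one pair}\label{sec:example}

Let $G=\SU(2)$ with $\langle X,Y\rangle=-\Tr(XY)$, let $L$ be the diagonal torus, and write $H=\operatorname{diag}(iu,-iu)$. Then $Q=4$, $\beta=1/2$, $\vol(G)=4\sqrt2\,\pi^2$, $\mathrm dH=\sqrt2\dd u$, and $\cD(H)=u/\sinh u$. The orbit $u=\pm2\pi k$ has
\[
\ell_\cO^2=8\pi^2k^2,\qquad
\psi_{\cO,t}(H)=2\cos\frac{2\pi ku}t-\frac{4\pi k}u\sin\frac{2\pi ku}t.
\]
Using $\int_\R\sin(bu)\dd u/\sinh u=\pi\tanh(\pi b/2)$ and its derivative in $b$, we find from \eqref{eq:exact} that
\[
p_t(e)=\frac{\pi^2e^{t/2}}{4t^2}\sum_{k\in\Z}e^{-2\pi^2k^2/t}
\Bigl(\operatorname{sech}^2\frac{\pi^2k}t-4k\tanh\frac{\pi^2k}t\Bigr).
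\]
This agrees with \cite[Proposition~3.9]{BB} at time $t/2$, after the terms $k$ and $-k$ there are combined. In the present metric, the vertical distance found in \cite{BB} is $\dsr(e,e^H)^2=4\pi|u|-2u^2$ for $|u|<\pi$, while $\fF(H)=4\pi|u|$. The order of the remainder in Theorem~\ref{thm:distance} is therefore optimal, as observed in \cite{BHY2}.

\end{document}
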